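# A short spectral proof of the sharp determinant bound for sparse 0-1 matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araujo, Balogh and Wang proved that an $n\times n$ 0-1 matrix with at most $n+k$ ones has determinant at most $2^{k/3}$. We give a short self-contained proof in which one second-moment estimate replaces almost all of their case analysis. A variant of the estimate proves the conjecture of Bruhn and Rautenbach that a 0-1 matrix with at most $3n$ ones has determinant at most $24^{n/7}$. We also give a short proof of the companion bound for permanents.

## 1. Introduction

**Theorem 1** (Araujo, Balogh and Wang [1]). *If $A\in\{0,1\}^{n\times n}$ has at most $n+k$ ones, then $|\det A|\le 2^{k/3}$.*

Equality holds for direct sums of copies of $(1)$ and of the incidence matrix of a triangle.

**Previous work.** For $k=n$, Bruhn and Rautenbach [4] conjectured this bound and proved $6^{n/6}$. Shitov [8] proved $3^{k/4}$ for all $k$ by a short induction. The only proof of the sharp bound that I know of is the original one [1]. It is a simultaneous induction on three statements, with three exceptional graphs and nearly thirty claims. Many of these claims examine how a graph can become disconnected when vertices are deleted. That proof is carried out for permanents and then adapted to determinants.

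**What is new.** Section 2 is a complete proof of Theorem 1. Cofactor expansion, as in [8] and [1], quickly disposes of rows and columns with at most two ones. The difficult case is the remaining one, and it is the reason for the machinery of [1]. We settle it directly, by scaling the matrix and estimating the first two moments of its squared singular values. There is no strengthened induction hypothesis, no exceptional graph, no connectivity argument and no numerical approximation.

Two further sections are not needed for Theorem 1. Section 3 uses the same moments to prove a second conjecture of Bruhn and Rautenbach, restated as Conjecture 1 in [1].

**Theorem 2.** *If $A\in\{0,1\}^{n\times n}$ has at most $3n$ ones, then $|\det A|\le 24^{n/7}$.*

Equality holds for direct sums of incidence matrices of the Fano plane. To my knowledge Theorem 2 is new. Earlier bounds were $24^{n/6}$, due to Scheinerman [6], and $2^{2n/3}$, from [1]. See also Semonsen [7] for constant row sums.

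Section 4 gives a short proof of the companion result of [1].

**Theorem 3** ([1]). *A $C_4$-free bipartite graph with $n$ vertices in each class and $n+k$ edges has at most $2^{k/3}$ perfect matchings.*

**Sources of the method.** Bounding a determinant by two spectral moments and an endpoint of the spectrum is a known technique; see Bai and Golub [3]. Van Dam, Haemers and Koolen [5] used spectral moments to show that projective planes maximize the energy per vertex of regular graphs; see also [2]. The scaling by degrees is the usual one from spectral graph theory. No result of these papers is used below.

**Notation.** Put $\alpha=2^{1/3}$. Logarithms are natural. We identify $A$ with the bipartite graph $G$ whose $2n$ vertices are the rows and columns and whose edges are the ones. Write $d(v)$ for the degree of $v$ in $G$ and $e(G)$ for the number of edges. Put
$$k(G)=e(G)-n,\qquad D(G)=|\det A|,$$
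with $D=1$ when $n=0$. A sum or product indexed by $v$ runs over all $2n$ vertices. A sum indexed by $uv$ runs over the edges, each taken once.

## 2. Proof of Theorem 1

We must show that $D(G)\le\alpha^{k(G)}$. Suppose that $G$ is a counterexample with the fewest edges, and let $k=k(G)$. Then $A$ is nonsingular, so $G$ has no isolated vertex.

### Step 1. All degrees are at least 3

Cofactor expansion along a vertex $u$ gives
$$D(G)\le\sum_{v\sim u}D(G-u-v),\qquad\text{where}\quad k(G-u-v)=k-d(u)-d(v)+2. \tag{1}$$
By minimality, this rules out $d(u)=1$.

Suppose that $u$ has exactly two neighbours, $v$ and $w$. They have no other common neighbour. Otherwise, subtracting the row or column $u$ from that neighbour would delete two ones without changing the determinant.

By minimality,
$$D(G-u-v)\le\alpha^{k-d(v)}. \tag{2}$$
If $d(w)=2$, let $u'$ be the other neighbour of $w$. In $G-u-v$ the vertex $w$ has degree 1, while $u'$ keeps its degree. Expanding along $w$ improves (2) to
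$$D(G-u-v)\le\alpha^{k-d(v)-d(u')+1}. \tag{3}$$
The same statements hold with $v$ and $w$ exchanged.

If $d(v)$ and $d(w)$ are both at least 3, or both equal to 2, then (2) or (3) respectively gives $D(G)\le2\alpha^{k-3}=\alpha^k$. Hence every vertex of degree 2 has exactly one neighbour of degree 2. We may therefore take $d(w)=2$, and then $d(v)\ge3$ and $d(u')\ge3$. This gives
$$D(G)\le\alpha^{k-5}+\alpha^{k-2}=3\alpha^{k-5}<\alpha^k,$$
since $27<32$. This is a contradiction, so all degrees are at least 3.

### Step 2. Two moments

Put $x_v=1/d(v)$, and define the $n\times n$ matrix $B$ by $B_{uv}=A_{uv}\sqrt{x_ux_v}$. For any real numbers $y_v$,
$$2\sum_{uv}\sqrt{x_ux_v}\,y_uy_v\le\sum_{uv}\left(x_uy_u^2+x_vy_v^2\right)=\sum_v y_v^2 .$$
So $B$ has operator norm at most 1, and the eigenvalues $\lambda_1,\dots,\lambda_n$ of $BB^{\mathsf T}$ lie in $(0,1]$. They satisfy
$$D(G)^2=\prod_v d(v)\prod_i\lambda_i . \tag{4}$$

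Their first moment is
$$T:=\sum_i\lambda_i=\sum_{uv}x_ux_v\le\frac12\sum_{uv}(x_u^2+x_v^2)=\frac12\sum_v x_v. \tag{5}$$

Their second moment $\operatorname{tr}\big((BB^{\mathsf T})^2\big)$ is the sum of the nonnegative terms $B_{uv}B_{u'v}B_{u'v'}B_{uv'}$ over all rows $u,u'$ and columns $v,v'$. Keep only the terms with $u=u'$ or $v=v'$. Writing $s_v=\sum_{u\sim v}x_ux_v$, we get
$$\sum_i\lambda_i^2\ge\sum_v s_v^2-\sum_{uv}(x_ux_v)^2. \tag{6}$$

Now $s_v^2\ge\frac23s_v-\frac19$ and $\sum_v s_v=2T$. Also $x_ux_v\le\frac19$ by Step 1. Therefore
$$\sum_i\lambda_i^2\ge\tfrac43T-\tfrac29n-\tfrac19T=\tfrac{11}9T-\tfrac29n .$$
Equivalently,
$$S:=\sum_i(1-\lambda_i)\left(\lambda_i-\tfrac29\right)\le0 . \tag{7}$$

(The Fano plane explains the constants. Its eigenvalues $\lambda_i$ are $1$ and $\frac29$, and it gives equality in (5), (6) and (7).)

### Step 3. From the moments to the determinant

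For $0<\lambda\le1$ we have
$$\log\lambda=(1-\lambda)\varphi(\lambda),\qquad\text{where}\quad\varphi(\lambda)=-\int_0^1\frac{d\theta}{1-\theta+\theta\lambda}.$$
The integral shows that $\varphi$ is increasing and concave. Put
$$p=-\varphi(\tfrac29)=\tfrac97\log\tfrac92,\qquad c=\varphi'(\tfrac29)>0 .$$
By concavity, $\varphi(\lambda)\le-p+c(\lambda-\frac29)$. Multiplying by $1-\lambda$ and summing over the eigenvalues gives
$$\sum_i\log\lambda_i\le-p(n-T)+cS. \tag{8}$$
By (5) and (7), the right side is at most $-\frac p2\sum_v(1-x_v)$. So (4) yields
$$D(G)^2\le\prod_v h(d(v)),\qquad\text{where}\quad h(d)=d\left(\tfrac29\right)^{\frac9{14}\left(1-\frac1d\right)} .$$

It remains to check that $h(d)<\alpha^{d-1}$ for every integer $d\ge3$.

* For $d=3$ we have $h(3)=24^{1/7}<2^{2/3}$, again because $27<32$.
* For $d\ge4$ we have $h(d)\le d\,(2/9)^{27/56}<d/2$, because $(9/8)^{27}>1+27/8>4$. Moreover $d/2\le\alpha^{d-1}$, since this is an equality at $d=4$ and $(d+1)/d\le5/4<\alpha$.

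As $\sum_v(d(v)-1)=2k$, we conclude that $D(G)^2\le\alpha^{2k}$. This contradiction proves Theorem 1. ∎

## 3. Proof of Theorem 2

We prove that every nonsingular $A\in\{0,1\}^{n\times n}$ satisfies
$$\log D(G)\le\tfrac n7\log24+0.19\,\big(e(G)-3n\big), \tag{9}$$
which implies the theorem.

Deleting a vertex of degree 1 together with its neighbour preserves $D$. It lowers the right side of (9) by at least $\frac17\log24-0.38>0$. The case $n=0$ is trivial, so we may assume that all degrees are at least 2.

Keep the notation of Section 2. Relations (4), (5), (6) and (8) did not use Step 1, so they still hold. We only need a replacement for the bound $S\le0$. We will use the estimates
$$1.93<p<1.94,\qquad 3.29<c=\tfrac97\left(\tfrac92-p\right)<3.31 .$$

Put $z_v=\frac12x_v+\frac16$. Then $s_v^2\ge2z_vs_v-z_v^2$ and
$$\sum_v2z_vs_v=\sum_{uv}x_ux_v\left(x_u+x_v+\tfrac23\right).$$
Since $S=\frac{11}9T-\frac29n-\sum_i\lambda_i^2$, inequality (6) gives
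$$S\le\sum_{uv}x_u(1-x_u)\,x_v(1-x_v)-\tfrac49T+\sum_v\left(z_v^2-\tfrac19\right).$$
As in (5), the first sum is at most $\frac12\sum_v x_v(1-x_v)^2$.

Substitute this into (8). The coefficient of $T$ becomes $p-\frac49c>0$, so we may apply (5). Together with (4), this gives
$$2\log D(G)\le\sum_v\Psi(d(v)),\qquad \Psi(d)=\log d-\frac p2\Big(1-\frac1d\Big)+c\,R\Big(\frac1d\Big), \tag{10}$$
where
$$R(x)=\tfrac12x(1-x)^2+\left(\tfrac x2+\tfrac16\right)^2-\tfrac19-\tfrac29x=\tfrac12x^3-\tfrac34x^2+\tfrac49x-\tfrac1{12}.$$

We have $R(\frac13)=0$ and $R(\frac12)=\frac1{72}$. Hence $\Psi(3)=\log h(3)=\frac17\log24$, and
$$\Psi(3)-\Psi(2)=\log\tfrac32-\tfrac p{12}-\tfrac c{72}>0.405-0.162-0.046>0.19 .$$
For real $d\ge3$ and $x=1/d$ we have $R'(x)=\frac49-\frac32x(1-x)\ge\frac19$. Therefore
$$\Psi'(d)=x-x^2\left(\tfrac p2+cR'(x)\right)\le x-1.3x^2\le\tfrac13-\tfrac{1.3}9<0.19 .$$
Thus $\Psi(d)\le\frac17\log24+0.19(d-3)$ for every integer $d\ge2$. Summing over the vertices in (10) proves (9). ∎

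## 4. Proof of Theorem 3

The spectral argument does not apply to permanents. Here we follow the idea of [1] that suitable vertices of small degree should save a constant factor. We make the condition for this saving local, which removes the exceptional graphs and all questions of connectivity.

Let $t=1/\alpha$, so that $t^3=\frac12$, $t^4<\frac25$ and $t^5<\frac13$. Let $f(G)$ be $t^{k(G)}$ times the number of perfect matchings of $G$. For each vertex $u$,
$$f(G)=\sum_{v\sim u}t^{d(u)+d(v)-2}f(G-u-v). \tag{11}$$

For $m\ge1$, an *$m$-thread* is a path $v_0v_1\dots v_{m+1}$ whose $m$ inner vertices have degree 2 and whose ends have degree at least 3. We allow $v_0=v_{m+1}$. Call $G$ *slack* if it has a leaf adjacent to a non-leaf, or an $m$-thread with $m\ne2$.

**Claim.** *Every $C_4$-free bipartite graph $G$ with classes of equal size has $f(G)\le1$. If $G$ is slack, then $f(G)\le\frac56$.*

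*Proof.* We use induction on the number of edges. The graph with no vertices has $f=1$, and an isolated vertex forces $f=0$. Deleting a single-edge component changes neither $f$ nor slackness. A leaf adjacent to a non-leaf gives $f(G)\le t<\frac56$ by (11). So assume that all degrees are at least 2.

**Case 1: $G$ has an $m$-thread with $m\ge3$.** A perfect matching uses alternate edges of the thread, so it follows one of two patterns. By induction, a pattern that excludes $r\geq 1$ edges of $G$ contributes at most $t^r$ to $f(G)$.

Suppose $m$ is odd. The pattern using $v_0v_1$ excludes $v_1v_2$, $v_3v_4$ and two edges at $v_0$. These four edges are distinct, because $v_4\ne v_0$ in a $C_4$-free graph. The other pattern is symmetric, so $f(G)\le2t^4<\frac56$.

Suppose $m$ is even, so that the ends are distinct. One pattern excludes at least three thread edges. The other excludes at least two thread edges and at least three further edges at the ends. So $f(G)\le t^3+t^5<\frac56$.

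**Case 2: $G$ has a 1-thread $vuw$.** Put $f_v=f(G-u-v)$ and $f_w=f(G-u-w)$. Then
$$f(G)=t^{d(v)}f_v+t^{d(w)}f_w .$$
We may assume that $f_v,f_w>t^2$, since otherwise $f(G)\le t^3+t^5<\frac56$.

We show that *if $d(v)=3$, then $H=G-u-w$ is slack.* Let $a,b$ be the other neighbours of $v$, with $d(a)\le d(b)$. Neither is adjacent to $w$, so both keep their degrees in $H$. If $d(a)\ge3$, then $avb$ is a 1-thread of $H$.

Otherwise $a$ has just one other neighbour $z$. It keeps its degree in both $H$ and $G-u-v$. In $G-u-v$ the vertex $a$ is a leaf, so
$$t^2<f_v=t^{d(z)-1}f(G-u-v-a-z).$$
This forces $d(z)=2$ and $f(G-u-v-a-z)>t$.

If $d(b)=2$, then $b$ is a leaf of $G-u-v-a-z$. Its other neighbour in $G$ is neither $w$ nor $z$, by $C_4$-freeness, and so keeps its degree. Then (11) gives $f(G-u-v-a-z)\le t$, a contradiction. Hence $d(b)\ge3$.

Now follow the path $b,v,a,z,\dots$ in $H$ to the next vertex whose degree is not 2. We either reach a leaf or complete an $m$-thread with $m\ge3$. So $H$ is slack.

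Thus $d(v)=3$ implies $f_w\le\frac56$, and symmetrically $d(w)=3$ implies $f_v\le\frac56$. According as two, one or none of $v,w$ have degree 3, $f(G)$ is at most
$$2t^3\cdot\tfrac56,\qquad t^3+t^4\cdot\tfrac56,\qquad\text{or}\qquad 2t^4 .$$
Each of these is at most $\frac56$.

**Case 3: $G$ is not slack.** We need only show $f(G)\le1$. Let $u$ have minimum degree $d$.

If $d=2$, the argument of Step 1 applies to the number of perfect matchings. Its one subtraction is not needed, because $G$ has no 4-cycle.

If $d\ge4$, then (11) gives $f(G)\le dt^{2d-2}\le1$, since $d\le2\alpha^{d-1}\le\alpha^{2d-2}$.

Let $d=3$. If a neighbour $w$ of $u$ has degree 3, then by $C_4$-freeness $w$ is the inner vertex of a 1-thread in $G-u-v$ for each other neighbour $v$ of $u$. According as none, one or at least two neighbours of $u$ have degree 3, (11) bounds $f(G)$ by
$$3t^5,\qquad t^4+2t^5\cdot\tfrac56,\qquad\text{or}\qquad 3t^4\cdot\tfrac56 .$$
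Each of these is less than 1. This proves the claim, and with it Theorem 3. ∎
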